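\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\dbar{\bar\partial}
\let\tilde\widetilde
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Zero}{Zero}

\begin{document}

\title[Holomorphic One-forms and Exceptional Sets]{Holomorphic One-forms and Exceptional Sets of Birational Contractions}
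\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to A$ be a morphism from a smooth projective variety to an abelian variety. By a theorem of Du, Hao, Li and Wang, all 1-forms coming from $A$ have zeros once an exceptional component $Z$ of a map to a good minimal model has image of general type. We show that it suffices for $Z$ to dominate, over $A$, a variety with nonzero holomorphic Euler characteristic. When $Z$ is a divisor, any birational contraction to a variety with rational singularities will do. In that case we find zeros on $Z$, give a sharp lower bound for their dimension, and show that closed real 1-forms have zeros as well.

We also prove a version for uniruled varieties, and Popa--Schnell inequalities for exceptional components. Two examples mark the limits of these results. The original theorem fails for Mori fibre spaces in every dimension at least five, and a variety with nowhere vanishing 1-forms can have a crepant exceptional divisor whose rational quotient is of general type.
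\end{abstract}
\maketitle

\section{Introduction}

A holomorphic 1-form without zeros puts strong restrictions on the birational geometry and on the topology of a smooth projective variety $X$ (see e.g., \cite{Chu24}, \cite{DHL24}, \cite{GL87}, \cite{HK05}, \cite{HS21}, \cite{HWZ26}). The basic one is the Popa--Schnell inequality \cite{PS14}: if no nonzero element of a subspace $H\subseteq H^0(X,\Omega_X^1)$ has a zero, then $\dim H\leq\dim X-\kappa(X)$.

Du--Hao--Li--Wang \cite[Theorem 1.1]{DHLW26} found a restriction which depends on the birational model. Let $f\colon X\to A$ be a morphism to an abelian variety, and let $Z$ be a component of the exceptional set of a birational map from $X$ to a good minimal model. They prove that if $f(Z)$ is of general type, then $f^*\omega$ has a zero for all $\omega\in H^0(A,\Omega^1_A)$. This criterion sees only the image of $Z$, so it says nothing when $Z$ maps onto $A$. It also excludes uniruled varieties.

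In the first part of this article, we replace the image of $Z$ by the birational type of $Z$.

\begin{theorem}[{=Theorem \ref{thm:main}}]\label{intro:main}
Let $f\colon X\to A$ be a morphism from a smooth projective $n$-fold to an abelian variety. Let $\mu\colon X\dashrightarrow X'$ be a birational contraction to a projective variety with rational singularities, and let $Z$ be an irreducible component of $\Exc(\mu)$. Assume that $Z$ is a divisor, or that $X'$ is a good minimal model. Suppose that $f|_Z$ factors through a dominant rational map $Z\dashrightarrow V$, where $V$ is smooth projective and $\chi(\cO_V)\neq0$. Then $f^*\omega$ has a zero for every $\omega\in H^0(A,\Omega_A^1)$. If $Z$ is a divisor, then moreover

1) $Z\cap\Zero(f^*\omega)$ is nonempty of dimension at least $n-2-\dim V$;

2) every closed real 1-form on $X$ with class in $f^*H^1(A,\RR)$ has a zero.
\end{theorem}

If $f(Z)$ is of general type, then a resolution $V$ of $f(Z)$ has $\chi(\cO_V)\neq0$ by Ein--Lazarsfeld \cite[Theorem 3]{EL97}. Hence Theorem \ref{intro:main} contains \cite[Theorem 1.1]{DHLW26}. It also applies when $V$ is any surface of general type, however it maps to $A$. Taking for $V$ a resolution $\tilde Z$ of $Z$, we see that $\chi(\cO_{\tilde Z})\neq 0$ forces every holomorphic 1-form on $X$ to have a zero. The bound in 1) is sharp (Remark \ref{rmk:sharp}). Statement 2) is stronger than the existence of zeros of holomorphic 1-forms, by the examples of Corr\^ea--Koll\'ar--Schreieder--Wang \cite{CKSW26}.

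The idea for divisors is the following. The extension theorem of Kebekus--Schnell \cite{KS21} implies that twisted holomorphic forms on $\tilde Z$ inject into the twisted cohomology of $X$. For a general twist, they survive in the hypercohomology of the Koszul complex of $f^*\omega$, and give classes supported on $Z$. For components of higher codimension we use the vector field argument of \cite{DHLW26}.

One would most like to have the Popa--Schnell inequality for the exceptional component itself. Since $Z$ is typically uniruled, it should be formulated for the base of the maximal rationally connected (MRC) fibration of $Z$, or for the centre of $Z$ on $X'$. We prove the following.

\begin{theorem}[{=Theorem \ref{thm:PS}}]\label{intro:PS}
Let $X,\mu,Z$ be as in Theorem \ref{intro:main}, and let $R$ be the base of the MRC fibration of $\tilde Z$. Let $H\subseteq H^0(X,\Omega_X^1)$ be a subspace whose nonzero elements have no zeros.

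1) The complex $(H^0(\tilde Z,\Omega^\bullet_{\tilde Z}\otimes P),\omega\wedge)$ is exact for all $0\neq\omega\in H$ and all $P\in\Pic^0(X)$.

2) If $\codim Z\geq2$ or $\dim R\leq2$, then
\begin{equation}\label{eq:PS}
\dim H\leq\dim R-\kappa(R).
\end{equation}

3) If $\mu$ is a morphism, $Z$ is a divisor, and the normalization $C$ of $\mu(Z)$ is smooth, then $\dim H\leq\dim C-\kappa(C)$.
\end{theorem}

Exceptional divisors over klt varieties are uniruled \cite{HM07}. So for klt $X'$, the inequality (\ref{eq:PS}) holds whenever $\dim X\leq4$.

The existence of good minimal models for all non-uniruled varieties has recently been announced by OpenAI, and a further proof is given in \cite{HJL26}. We do not use these results. Granting them, the varieties left out by \cite{DHLW26} are exactly the uniruled ones. Their exceptional divisors are covered by Theorem \ref{intro:main}. In arbitrary codimension we have the following theorem, which needs no assumption on $X$.

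\begin{theorem}[{=Theorem \ref{thm:uniruled}}]\label{intro:uniruled}
Let $f\colon X\to A$ be a morphism from a smooth projective variety to an abelian variety, and let $\mu\colon X\dashrightarrow X'$ be a finite sequence of divisorial contractions and flips of a $K_X$-MMP. If some irreducible component of $f(\Exc(\mu))$ is of general type, then $f^*\omega$ has a zero for every $\omega\in H^0(A,\Omega_A^1)$.
\end{theorem}

Theorem \ref{intro:uniruled} concerns components of the image rather than images of components. In the second part of this article, we show that this change is necessary. We also show that (\ref{eq:PS}) is false in the generality of Theorem \ref{intro:main}.

\begin{theorem}[{=Theorems \ref{thm:flip} and \ref{thm:crepant}}]\label{intro:examples}
1) For every $n\geq5$ there are a smooth projective $n$-fold $X$, a smooth morphism $f\colon X\to A$ onto an abelian variety of dimension $n-4$, and a $K_X$-MMP $\mu\colon X\dashrightarrow X'$ ending with a Mori fibre space, such that an irreducible component of $\Exc(\mu)$ has image of general type in $A$.

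2) For every $g\geq1$ there are a smooth projective variety $X$ of dimension $3g+2$ with $g$ pointwise linearly independent holomorphic 1-forms, and a crepant birational morphism $X\to X'$ contracting a divisor whose MRC base is of general type and of dimension $3g$.
\end{theorem}

In particular, one cannot replace ``$\chi(\cO_V)\neq0$'' by ``$V$ is of general type'' in Theorem \ref{intro:main}, and the bound $\dim R\leq2$ in Theorem \ref{intro:PS} is optimal. The variety in 2) is uniruled. We have not been able to decide whether (\ref{eq:PS}) holds for divisors with $\dim R\geq3$ when $X'$ is a minimal model.

\subsection{Notation and Conventions}

We work over $\CC$ and use the terminology of \cite{KM98}. A point is of general type. A \textit{good minimal model} is a $\QQ$-factorial terminal projective variety with semiample canonical divisor. The zero set of a 1-form $\omega$ is denoted by $\Zero(\omega)$.

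For a birational map $\mu\colon X\dashrightarrow X'$, the \textit{exceptional set} $\Exc(\mu)$ consists of the points of $X$ at which $\mu$ is not a local isomorphism. We call $\mu$ a \textit{birational contraction} if $\mu^{-1}$ contracts no divisor. Every birational map from a smooth projective variety to a minimal model is a birational contraction.

A rational map from a variety with rational singularities to an abelian variety is a morphism. So in the situation of Theorem \ref{intro:main}, the varieties $X'$, $\tilde Z$ and any smooth projective model of $R$ map to $\Alb(X)$. We use these maps to pull back holomorphic 1-forms on $X$ and elements of $\Pic^0(X)$, without changing notation.

\section{Holomorphic 1-forms and the birational type of exceptional sets}

\subsection{Zeros of holomorphic 1-forms and Euler characteristics}

In this subsection and the next, $X$ is a smooth projective $n$-fold, and $\mu\colon X\dashrightarrow X'$ is a birational contraction to a projective variety with rational singularities. We fix an irreducible component $Z$ of $\Exc(\mu)$ and a resolution $\nu\colon\tilde Z\to Z\subset X$. We assume that $Z$ is a divisor or that $X'$ is a good minimal model.

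\begin{theorem}\label{thm:main}
Let $f\colon X\to A$ be a morphism to an abelian variety. Suppose that $f|_Z$ factors through a dominant rational map to a smooth projective variety $V$ with $\chi(\cO_V)\neq0$. Then $f^*\omega$ has a zero for every $\omega\in H^0(A,\Omega_A^1)$. If $Z$ is a divisor, then $Z\cap\Zero(f^*\omega)$ is nonempty of dimension at least $n-2-\dim V$, and every closed real 1-form with class in $f^*H^1(A,\RR)$ has a zero.
\end{theorem}

We begin with two lemmas. Let $T$ be a smooth projective variety, $\omega\in H^0(T,\Omega_T^1)$ and $P\in\Pic^0(T)$. The Koszul complex $K^\bullet(\omega)=(\Omega_T^\bullet,\omega\wedge)$ is exact outside $\Zero(\omega)$, and there is a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,q}(P)=H^q(T,\Omega_T^p\otimes P)\Longrightarrow\HH^{p+q}(T,K^\bullet(\omega)\otimes P),\qquad d_1=\omega\wedge.
\end{equation}
For $t\in\CC$, let $P_t\in\Pic^0(T)$ be obtained from $P$ by adding $t\bar\omega\wedge$ to its $\dbar$-operator. This construction commutes with pullback. The first lemma is due to Green--Lazarsfeld. General twists are used in a similar way in Villadsen's proof of the Popa--Schnell theorem \cite{Vil21}.

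\begin{lemma}[\cite{GL87}, \cite{GL91}]\label{lem:GL}
1) The spectral sequence (\ref{eq:ss}) degenerates at $E_2$.

2) For $t$ outside a discrete subset of $\CC$, the spectral sequence of $P_t$ degenerates at $E_1$.

3) If $E_2^{p,0}(P)\neq0$, then $H^0(T,\Omega_T^p\otimes P_t)\neq0$ for all $t\in\CC$.
\end{lemma}

\begin{proof}
We give the elements of $\Pic^0(T)$ their flat unitary connections. Complex conjugation identifies $H^q(T,\Omega_T^p\otimes P)$ with $H^p(T,\Omega_T^q\otimes P^{-1})$, and turns $\omega\wedge$ into $\bar\omega\wedge$.

1) Let $\alpha$ be a harmonic form such that $\omega\wedge\alpha$ is $\dbar$-exact. The $\partial\dbar$-lemma gives successively $\omega\wedge\alpha=\dbar\partial\beta_1$, $\omega\wedge\partial\beta_1=\dbar\partial\beta_2$, and so on. Hence all differentials vanish on the class of $\alpha$.

2) Outside a discrete set, all the numbers $h^p(T,\Omega_T^q\otimes P_t^{-1})$ are locally constant in $t$. There every cohomology class extends to nearby parameters. The first order obstruction to such an extension is, up to sign, the product with $\bar\omega$, so this product is zero. By conjugation $d_1=0$, and we apply 1).

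3) By \cite[Theorem 3.2]{GL91}, the higher direct images of the family $P_t^{-1}$ are, near $t=0$, the cohomology sheaves of the complex $H^\bullet(T,P^{-1})\otimes\cO_\CC$ with differential $-t\bar\omega\wedge$. By assumption the $p$-th one has positive rank. Thus $H^p(T,P_t^{-1})\neq0$ for small $t$. This is a closed analytic condition, so it holds for all $t$.
\end{proof}

The relation between Gysin maps and extension of forms is classical, and is usually used to prove extension theorems (see e.g., \cite{Nam01}). In the second lemma we use it in the opposite direction. We need the following result \cite[Corollary 1.8]{KS21}, proved earlier for klt varieties in \cite{GKKP11}: on a complex space with rational singularities, every holomorphic form on the smooth locus extends holomorphically to any resolution.

\begin{lemma}\label{lem:gysin}
If $Z$ is a divisor, then the Gysin map
$$\nu_*\colon H^0(\tilde Z,\Omega_{\tilde Z}^p\otimes P)\longrightarrow H^1(X,\Omega_X^{p+1}\otimes P)$$
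is injective for all $p\geq0$ and all $P\in\Pic^0(X)$.
\end{lemma}

\begin{proof}
The image of a form $\sigma$ is the class of the $\dbar$-closed $P$-valued current $\nu_*\sigma$, which has bidegree $(p+1,1)$ and is supported on $Z$. Suppose that $\nu_*\sigma=\dbar u$ for a current $u$ of bidegree $(p+1,0)$. Then $u$ is a holomorphic form on $X-Z$.

Since $\mu$ is a birational contraction, it identifies $X-\Exc(\mu)$ with an open subset of $X'$ whose complement has codimension at least two. By Hartogs' theorem, $u$ defines a holomorphic $P$-valued form on the smooth locus of $X'$. As $P$ is a line bundle on $X'$, the extension theorem shows that this form is holomorphic on a common resolution of $X$ and $X'$. Hence $u|_{X-Z}$ extends holomorphically across a general point of $Z$.

Near such a point write $Z=\{z=0\}$, trivialize $P$, and extend $\sigma$ to a holomorphic form $\sigma'$. Then
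$$\nu_*\sigma=\dbar\Big(\frac{1}{2\pi i}\frac{dz}{z}\wedge\sigma'\Big),$$
so $u-\frac1{2\pi i}\frac{dz}z\wedge\sigma'$ is holomorphic. Therefore $\frac{dz}z\wedge\sigma'$ has no pole, which means that $\sigma=0$.
\end{proof}

\begin{proposition}\label{prop:divisor}
Assume that $Z$ is a divisor. Let $\omega\in H^0(X,\Omega_X^1)$ and $P\in\Pic^0(X)$, and suppose that $H^0(\tilde Z,\Omega^p_{\tilde Z}\otimes P_t)\neq0$ for all $t\in\CC$. Then $S\coloneqq Z\cap\Zero(\omega)$ is nonempty and $\codim_XS\leq p+2$.
\end{proposition}

\begin{proof}
Choose $t$ such that Lemma \ref{lem:GL} 2) applies both on $X$ and on $\tilde Z$, and put $K^\bullet=K^\bullet(\omega)\otimes P_t$ on $X$. Take $0\neq\sigma\in H^0(\tilde Z,\Omega^p_{\tilde Z}\otimes P_t)$. Since $d_1=0$ on $\tilde Z$, we have $\omega\wedge\sigma=0$.

The hypercohomology of $K^\bullet$ is computed by $P_t$-valued currents with the differential $\dbar+\omega\wedge$. The current $\nu_*\sigma$ is killed by both $\dbar$ and $\omega\wedge$, so it defines a class $\gamma\in\HH^{p+2}(X,K^\bullet)$. The image of $\gamma$ in $E_\infty^{p+1,1}=E_1^{p+1,1}$ is the Gysin image of $\sigma$. So $\gamma\neq0$ by Lemma \ref{lem:gysin}.

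On the other hand $\gamma$ restricts to zero on $X-Z$, and $K^\bullet$ is exact near $Z-S$. It follows that
$$\HH^{p+2}_S(X,K^\bullet)=\HH^{p+2}_Z(X,K^\bullet)\neq0.$$
In particular $S\neq\emptyset$. The terms of $K^\bullet$ are locally free and lie in nonnegative degrees, so $\HH^k_S(X,K^\bullet)=0$ for $k<\codim_XS$. This proves the bound.
\end{proof}

We turn to components of higher codimension. We use the structure theorem of Church \cite[Theorem 3.6]{Chu24} (see also \cite{HWZ26}), which says the following. Suppose that $X$ has a good minimal model, and that a 1-form pulled back along a morphism $X\to A_1$ to an abelian variety has no zeros. Then there are a quotient $A_1\to B$ with $\dim B>0$, an isogeny $B'\to B$ with kernel $K$, and a projective $K$-variety $Y$, such that $X$ is birational over $B$ to $(Y\times B')/K$. Step 2 below is the flow argument of \cite{DHLW26}.

\begin{proposition}\label{prop:small}
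Assume that $\codim Z\geq2$. Then $Z$ and the base $R$ of the MRC fibration of $\tilde Z$ have smooth projective models with the following property: every holomorphic 1-form without zeros on $X$ induces a 1-form without zeros on them.
\end{proposition}

\begin{proof}
By our standing assumption, $X'$ is a good minimal model. The group $G=\Aut^0(X')$ acts on $\Alb(X)$ by translations, through a homomorphism $\alpha\colon G\to\Alb(X)$. Let $\omega$ be a 1-form without zeros on $X$.

\textbf{Step 1. We have $\alpha^*\omega\neq0$.}

Otherwise $\omega$ is pulled back from $A_1=\Alb(X)/\alpha(G)$. The structure theorem then gives a birational action of $B'$ on $X'$ which covers the translations of a quotient $B\neq0$ of $A_1$. A birational action of a connected algebraic group on a terminal minimal model is regular \cite{Han87}. So $B'$ acts through $G$. But $G$ acts trivially on $B$, a contradiction.

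\textbf{Step 2. The birational action of $G$ on $X$ restricts to a birational action on $Z$.}

Let $N\subseteq X$ be the complement of the other components of $\Exc(\mu)$. Each $v\in\Lie G$ defines a vector field on $N-Z$, which extends to $N$ because $\codim Z\geq2$. Fix $z\in Z\cap N$. For $v$ in a small ball $D\subset\Lie G$, the time-one flows are open embeddings $\Phi_v\colon N_z\to N$ of a connected analytic neighborhood $N_z$ of $z$, and they depend holomorphically on $v$.

On a nonempty open subset of $D\times N_z$ we have $\Phi_v=\mu^{-1}\circ\exp(v)\circ\mu$. Hence the rational action $G\times X\dashrightarrow X$ is regular along $\exp(D)\times N_z$, and the birational map $\mu^{-1}\circ\exp(v)\circ\mu$ is a local isomorphism at every point of $N_z$. Since $\exp(v)$ is an automorphism of $X'$, the map $\mu$ is a local isomorphism at $x\in N_z$ if and only if it is one at $\Phi_v(x)$. Thus $\Phi_v(Z\cap N_z)\subseteq Z$. As $\exp(D)\times(Z\cap N_z)$ is Zariski dense in $G\times Z$, Step 2 follows.

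\textbf{Step 3. Conclusion.}

By uniqueness of the MRC fibration, $G$ also acts birationally on $R$. Both actions become regular on suitable smooth projective models, by \cite{Bri22} and equivariant resolution. The maps from these models to $\Alb(X)$ are equivariant. By Step 1 there is $v\in\Lie G$ with $(\alpha^*\omega)(v)\neq0$. On either model, the contraction of $\omega$ with the vector field defined by $v$ is this nonzero constant. So $\omega$ has no zeros there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every $Q\in\Pic^0(A)$, pulled back to $V$, we have
$$\sum_p(-1)^ph^0(V,\Omega_V^p\otimes Q)=\sum_p(-1)^ph^p(V,Q^{-1})=\chi(\cO_V)\neq0.$$
So the closed sets $\{Q\ |\ H^0(V,\Omega_V^p\otimes Q)\neq0\}$, $0\leq p\leq\dim V$, cover $\Pic^0(A)$, and one of them is all of $\Pic^0(A)$. Pulling back forms to $\tilde Z$, we obtain $p\leq\dim V$ such that
\begin{equation}\label{eq:nonzero}
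H^0(\tilde Z,\Omega_{\tilde Z}^p\otimes Q)\neq0\quad\text{for all }Q\in\Pic^0(A).
\end{equation}
The line bundles $P_t$ attached to $P=\cO_X$ and $f^*\omega$ come from $A$, so (\ref{eq:nonzero}) applies to them.

Suppose that $\codim Z\geq2$ and that $f^*\omega$ has no zero. On the model of $Z$ given by Proposition \ref{prop:small}, the Koszul complex is exact. By Lemma \ref{lem:GL} 2), all the groups $E_1^{p,q}(P_t)$ vanish there for general $t$. This contradicts (\ref{eq:nonzero}), since twisted holomorphic forms are birational invariants.

Now let $Z$ be a divisor. Proposition \ref{prop:divisor} gives the statement on $Z\cap\Zero(f^*\omega)$. Moreover, by (\ref{eq:nonzero}), Lemma \ref{lem:gysin} and the Hodge decomposition, $H^{p+2}(X,f^*\mathcal L)\neq0$ for every unitary rank-one local system $\mathcal L$ on $A$. Suppose that a closed real 1-form with class in $f^*H^1(A,\RR)$ has no zero. As in \cite{Tis70}, after a small perturbation and rescaling it defines a $C^\infty$ fibre bundle $X\to S^1$ whose class lies in $f^*H^1(A,\mathbb Z)$. The pullback of the local system on $S^1$ with monodromy $\lambda\in U(1)$ is of the form $f^*\mathcal L$. By the Wang sequence it has no cohomology for all but finitely many $\lambda$, a contradiction.
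\end{proof}

\begin{remark}\label{rmk:sharp}
Let $V$ be a smooth complete intersection of ample divisors in an abelian $n$-fold $A$, with $0<\dim V\leq n-2$, or let $V$ be a point. Let $X$ be the blowup of $A$ along $V$. A general 1-form on $A$ has finitely many zeros on $V$. Its zero set on $X$ consists of one hyperplane in each fibre over these points, so it has dimension exactly $n-2-\dim V$.
\end{remark}

\subsection{Kodaira dimension of exceptional sets and nowhere vanishing 1-forms}

\begin{theorem}\label{thm:PS}
Let $R$ be the base of the MRC fibration of $\tilde Z$, and let $H\subseteq H^0(X,\Omega_X^1)$ be a subspace whose nonzero elements have no zeros.

1) The complex $(H^0(\tilde Z,\Omega^\bullet_{\tilde Z}\otimes P),\omega\wedge)$ is exact for all $0\neq\omega\in H$ and all $P\in\Pic^0(X)$.

2) If $\codim Z\geq2$ or $\dim R\leq2$, then $\dim H\leq\dim R-\kappa(R)$.

3) If $\mu$ is a morphism, $Z$ is a divisor, and the normalization $C$ of $\mu(Z)$ is smooth, then $\dim H\leq\dim C-\kappa(C)$.
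\end{theorem}

The last part rests on the following local statement.

\begin{lemma}\label{lem:centre}
Assume that $\mu$ is a morphism and that $Z$ is a divisor, and let $C$ be the normalization of $C_0=\mu(Z)$. If $\omega\in H^0(X,\Omega_X^1)$ has no zeros on $X$, then it has no zeros on the smooth locus of $C$.
\end{lemma}

\begin{proof}
Let $e\geq1$ be the dimension of a general fibre $Z_c$ of $Z\to C_0$, and let $h$ be a very ample class on $X$. The class of $Z$ gives a map $\QQ_{C_0}[-2]\to R\mu_*\QQ_X$. Near the generic point of $C_0$ there is a map in the other direction: restrict to $\tilde Z$, multiply by $h^{e-1}$, and integrate along the fibres of $\tilde Z\to C_0$. The composite is multiplication by $Z\cdot h^{e-1}\cdot Z_c$.

This number is negative. Indeed, cut $X$ by $\dim C$ general hyperplane sections of $X'$ and by $e-1$ general members of $|h|$. On the resulting smooth surface, $Z$ cuts out a nonzero divisor which is contracted by a generically finite morphism. Its self-intersection is therefore negative, and it equals $(\deg C_0)\,Z\cdot h^{e-1}\cdot Z_c$. By the decomposition theorem \cite{BBD82}, a shift of $\IC_{C_0}$ is thus a direct summand of $R\mu_*\QQ_X$.

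Near any point of $C_0$, write $\omega=d\varphi$ for a holomorphic function $\varphi$ on $X'$ vanishing at that point. Then $\varphi\circ\mu$ has no critical points. Vanishing cycles commute with proper direct images, so $R\mu_*\QQ_X$ has no vanishing cycles with respect to $\varphi$. The same then holds for $\IC_{C_0}$, and for $\IC_C$ because $C\to C_0$ is finite. But the constant sheaf on a complex manifold has nonzero vanishing cycles at any critical point. This is clear for a constant function, and otherwise holds because the monodromy has Lefschetz number zero \cite{AC73}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
1) The cohomology of this complex is $E_2^{\bullet,0}(P)$, computed on $\tilde Z$. For a divisor it vanishes by Lemma \ref{lem:GL} 3) and Proposition \ref{prop:divisor}. In higher codimension it vanishes by Proposition \ref{prop:small} and Lemma \ref{lem:GL} 1).

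2) If $\codim Z\geq2$, we apply the Popa--Schnell inequality to the model of $R$ given by Proposition \ref{prop:small}. So let $Z$ be a divisor, let $R$ be smooth projective of dimension at most two, and let $H\neq0$. The general fibre of the MRC fibration is rationally connected, so the complex in 1) equals $(H^0(R,\Omega_R^\bullet\otimes P),\omega\wedge)$. Its exactness for $P=\cO_X$ shows that $H$ injects into $H^0(R,\Omega_R^1)$ and that $\chi(\cO_R)=0$. Hence $R$ is not of general type, which settles the case $\dim H=1$.

Let $\dim H\geq2$. By exactness in degree one, a nonzero $\omega\in H$ has nonzero wedge product with every 1-form on $R$ not proportional to it. So $R$ is a surface of maximal Albanese dimension. If $\kappa(R)=0$, then $\dim H\leq q(R)\leq2$, as required.

It remains to exclude $\kappa(R)=1$. Let $R\to B$ be the elliptic fibration. Since $q(R)\leq g(B)+1$, some nonzero element of $H$ comes from $B$, and exactness in degree one gives $g(B)=1$. Therefore $H=H^0(R,\Omega_R^1)$, and $\Pic^0(X)\to\Pic^0(R)$ is surjective. The components of the locus $\{P\in\Pic^0(R)\ |\ H^0(R,\Omega_R^2\otimes P)\neq0\}$ are translates of subtori \cite{GL91}. As $R$ has maximal Albanese dimension, these subtori generate $\Pic^0$ of the base $B$ of the Iitaka fibration, by Chen--Hacon \cite{CH01}. So one of them has positive dimension. Thus there are $P\in\Pic^0(X)$ and $0\neq\omega\in H$ with $H^0(R,\Omega_R^2\otimes P_t)\neq0$ for all $t$. By Proposition \ref{prop:divisor}, $\omega$ has a zero, a contradiction.

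3) This follows from Lemma \ref{lem:centre} and the Popa--Schnell inequality on $C$.
\end{proof}

\subsection{Zeros of holomorphic 1-forms on uniruled varieties}

The proof of the next theorem adapts an idea from Wi\'sniewski's work on deformations of nef values \cite{Wis91}: a $K$-negative contraction of a smooth variety has fibres large enough to be detected by cohomology.

\begin{theorem}\label{thm:uniruled}
Let $f\colon X\to A$ be a morphism from a smooth projective $n$-fold to an abelian variety, and let $\mu\colon X\dashrightarrow X'$ be a finite sequence of divisorial contractions and flips of a $K_X$-MMP. If an irreducible component $W$ of $f(\Exc(\mu))$ is of general type, then $f^*\omega$ has a zero for every $\omega\in H^0(A,\Omega_A^1)$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Reduction to one contraction.}

Let $\pi_i\colon X_i\to Y_i$ be the extremal contractions of the MMP. They are morphisms over $A$. Let $B_i\subseteq A$ be the image of $\Exc(\pi_i)$, and take the smallest $i$ with $W\subseteq B_i$. Let $U\subseteq A$ be the complement of the $B_j$ with $j<i$ and of the other components of $f(\Exc(\mu))$. Then $U$ meets $W$, and $X_i=X$ over $U$. So $\pi_i$ restricts to a birational morphism $\pi\colon X_U\to Y_U$ with $-K_X$ relatively ample.

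Discrepancies do not decrease along the MMP, and they strictly increase for divisors with centre in $\Exc(\pi_i)$ \cite[Lemma 3.38]{KM98}. Hence $\Exc(\pi)\subseteq\Exc(\mu)$, and $f(\Exc(\pi))=W\cap U$. All this remains true if we shrink $U$, as long as it meets $W$.

\textbf{Step 2. For every such $U$, there is $k\geq1$ such that the set $\{y\in Y_U\ |\ \dim\pi^{-1}(y)=k\}$ has dimension at least $n-2k$.}

The nontrivial fibres of $\pi$ contain rational curves \cite{Kaw91}. Fix an ample class $h$ on $X$, and choose a nonconstant map $\PP^1\to X_U$, contracted by $\pi$, of least degree. Let $M$ be a component of $\operatorname{Hom}(\PP^1,X_U)$ containing it. Since $-K_X$ is positive on this curve, $\dim M\geq n+1$. All members of $M$ are contracted by $\pi$, so evaluation at $0$ and $\infty$ gives a morphism $M\to X_U\times_{Y_U}X_U$. Its image is not contained in the diagonal. By minimality of the degree and bend-and-break \cite[II.5]{Kol96}, its fibres over points off the diagonal have dimension at most one. So the complement of the diagonal in $X_U\times_{Y_U}X_U$ has dimension at least $n$. As $\pi$ has connected fibres, Step 2 follows.

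\textbf{Step 3. Near a general point of $W$, the complex $Rf_*\QQ_X$ has a direct summand with support $W$.}

By the decomposition theorem, $R\pi_*\QQ_{X_U}[n]=\IC_{Y_U}\oplus\cF$, where $\cF$ is supported on $\pi(\Exc(\pi))$. Let $g\colon Y_U\to U$ be the structure map. Then $Rg_*\cF$ is a summand of $Rf_*\QQ_X[n]|_U$, supported in $W\cap U$. If its support were not dense in $W$, we could shrink $U$ so that $Rg_*\cF=0$. Then $\HH^\bullet(Y_U,\cF)=0$.

Take $k$ as in Step 2. The support of $\cH^{2k-n}(\IC_{Y_U})$ has dimension less than $n-2k$. So this sheaf has zero stalk at some $y$ with $\dim\pi^{-1}(y)=k$. The restriction map $H^{2k}(X_U,\QQ)\to H^{2k}(\pi^{-1}(y),\QQ)$ then vanishes on both summands. This is absurd, because $h^k$ restricts to a nonzero class.

\textbf{Step 4. Conclusion.}

By Step 3, the singular support of $Rf_*\QQ_X$ contains the conormal variety $T_W^*A\subseteq A\times H^0(A,\Omega_A^1)$. By \cite[Proposition 5.4.4]{KS90}, this singular support is contained in $\{(f(x),\omega)\ |\ f^*\omega(x)=0\}$. Since $W$ is of general type, $T_W^*A$ projects onto $H^0(A,\Omega_A^1)$. This is \cite[Proposition 3.2]{DHL24} if $\dim W>0$, and is obvious for a point. Hence every $f^*\omega$ has a zero.
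\end{proof}

\section{Exceptional sets of general type that do not force zeros}

\subsection{A flip ending with a Mori fibre space}

The following example is a weighted variant of the flips on the hypersurfaces $\sum x_iy_i=t$ used by Totaro \cite{Tot12}. In his families of flips the special fibre acquires a singularity. With our weights, the flip is preceded by a divisorial contraction from a smooth family.

\begin{theorem}\label{thm:flip}
Let $A$ be an abelian variety of dimension $n-4\geq1$, and let $\Theta\subset A$ be a smooth irreducible ample divisor. There are a smooth projective $n$-fold $X$, a smooth morphism $f\colon X\to A$, and a $K_X$-MMP $\mu\colon X\dashrightarrow X'$ ending with a Mori fibre space, such that $f(Z)=\Theta$ for an irreducible component $Z$ of $\Exc(\mu)$.
\end{theorem}

Here $\Theta$ is of general type, while $f^*\omega$ has no zero for any $\omega\neq0$.

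\begin{proof}
Write $\Theta=\{s=0\}$ with $s\in H^0(A,L)$. On the total space of $\cO_A^{\oplus6}\oplus L^{-1}$, take fibre coordinates $x=(x_0,x_1,x_2)$, $y=(y_0,y_1,y_2)$ and $z\in L^{-1}$. Let $T=(\CC^*)^2$ act with the weights
$$\begin{array}{ccccccc}x_0&x_1&x_2&y_0&y_1&y_2&z\\ \hline 1&2&2&-1&-1&-1&0\\ 1&2&2&0&0&0&1\end{array}$$
and consider the function of weight $(1,2)$
$$F=szx_0+y_0x_0^2+y_1x_1+y_2x_2.$$
The hypersurface $\{F=0\}$ is smooth over $A$ where $x\neq0$, as one sees by differentiating in $y$. It is normal, because $\{x=0\}$ has codimension two in it. Its GIT quotients for the characters $(1,2)$ and $(-1,1)$ are the normal projective $n$-folds
$$X^-=\{F=0,\ x\neq0,\ (y,z)\neq0\}/T,\qquad X^+=\{F=0,\ y\neq0,\ (x,z)\neq0\}/T.$$
Let $Y$ be the quotient for the character $(0,1)$. The morphisms $X^-\to Y\leftarrow X^+$ are isomorphisms on the common open set $\{x\neq0,\ y\neq0\}$. They contract $\{y=0\}\subset X^-$ and $\{x=0\}\subset X^+$ onto a section of $Y\to A$.

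\textbf{Step 1. The variety $X$ and the divisorial contraction.}

The points of $X^-$ with nontrivial stabilizer form the two disjoint subvarieties
$$\Sigma_1=\{x_0=0,\ y=0\}\cong\PP^1\times A,\qquad\Sigma_2=\{x_0=z=0\}.$$
Along both, the stabilizer has order two and $(x_1,x_2)\neq0$. If $x_1\neq0$, say, then the equation $F=0$ eliminates $y_1$. The stabilizer changes the signs of $x_0,y_0,y_2$ along $\Sigma_1$, and the signs of $x_0,z$ along $\Sigma_2$. So near $\Sigma_1$ and $\Sigma_2$, the variety $X^-$ is locally isomorphic over $A$ to
$$(\CC^3/\pm1)\times\CC\times A\qquad\text{and}\qquad(\CC^2/\pm1)\times\CC^2\times A,$$
respectively. Let $X_1$ be the blowup of $X^-$ along $\Sigma_2$, and let $X$ be the blowup of $X_1$ along $\Sigma_1$, with exceptional divisor $D$. Then $f\colon X\to A$ is smooth, and $X_1$ is $\QQ$-factorial and terminal. The divisor $D$ is a $\PP^2$-bundle over $\Sigma_1$ and has discrepancy $\frac12$. Hence $X\to X_1$ is a $K_X$-negative extremal divisorial contraction.

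\textbf{Step 2. The flip.}

The projective variety $\Sigma_2$ lies in the common open set. Blowing it up in $Y$ and in $X^+$ as well, we obtain morphisms $X_1\to Y_1\leftarrow X'$. The exceptional set of the first is
\begin{equation}\label{eq:flipping}
\{y=0,\ sx_0=0\}=\Sigma_1\cup(\PP(1,2,2)\times\Theta),
\end{equation}
and that of the second is $\{x=0\}\cong\PP^2\times A$. So both morphisms are small. The nontrivial fibres of $X_1\to Y_1$ are fibres of $\Sigma_1\to A$, or planes $\PP(1,2,2)\cong\PP^2$ containing such a fibre as a line. Thus $\rho(X_1/Y_1)=1$.

By adjunction, $K_{X^\pm}$ corresponds to the character $(1,2)-(2,6)=(-1,-4)$, up to a pullback from $A$. The character $(0,1)$ comes from $Y$. Therefore $-K_{X_1}$ and $K_{X'}$ are ample over $Y_1$, and $X_1\dashrightarrow X'$ is a flip. In particular $X'$ is $\QQ$-factorial and terminal, with $\rho(X')=\rho(X_1)$.

\textbf{Step 3. The Mori fibre space.}

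Let $S$ be the quotient by $T$ of the set $\{y\neq0,\ (x_0,z)\neq0\}$ in the subbundle with coordinates $x_0,y,z$. It is a $\PP^1$-bundle over $\PP^2\times A$, so $\rho(S)=\rho(A)+2$. Forgetting $x_1,x_2$ defines a map $X^+\dashrightarrow S$, which is regular outside $\Sigma_2$ and is resolved by blowing up $\Sigma_2$. Since $F$ is linear in $x_1,x_2$, the general fibre of $X'\to S$ is $\PP^1$.

The open set $\{x_0\neq0\}$ of $X^-$ is a $\PP^2$-bundle over $\CC^2\times A$, and its complement is irreducible. So $\rho(X^-)\leq\rho(A)+2$, and $\rho(X')=\rho(X_1)\leq\rho(S)+1$. Hence $X'\to S$ is a Mori fibre space.

Finally, let $\mu\colon X\to X_1\dashrightarrow X'$ be the composite. By (\ref{eq:flipping}) we have $\Exc(\mu)=D\cup Z$, where $Z$ is the strict transform of $\PP(1,2,2)\times\Theta$. As $Z\not\subseteq D$, it is an irreducible component, and $f(Z)=\Theta$.
\end{proof}

\subsection{A crepant contraction onto a variety of general type}

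The second example is a family of resolved Cayley cubic surfaces. For $g=1$, the four nodes of the cubics sweep out the threefold of general type with $\chi=0$ found by Ein--Lazarsfeld \cite{EL97}.

\begin{theorem}\label{thm:crepant}
For every $g\geq1$ there are a smooth projective variety $X$ of dimension $3g+2$, a $g$-dimensional subspace $H\subseteq H^0(X,\Omega_X^1)$ whose nonzero elements have no zeros, and a crepant birational morphism $X\to X'$ contracting a prime divisor $Z$, such that $Z$ is birational to $R\times\PP^1$ with $R$ of general type.
\end{theorem}

The variety $X'$ has canonical, hence rational, singularities. So (\ref{eq:PS}) fails by an arbitrarily large amount in the setting of Theorem \ref{intro:main}.

\begin{proof}
Let $B$ be an abelian variety of dimension $g$, let $L$ be very ample on $B$, and let $s\in H^0(B,L^{\otimes2})$ have smooth zero divisor. Let $C=\{v^2=s\}$ be the associated double cover, and let $R$ be the quotient of $C^3$ by the diagonal involution. The fixed locus has codimension three, so $R$ has canonical singularities and ample canonical divisor. Thus $R$ is of general type.

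Put $A=B^3$, and let $L_i,s_i$ be the pullbacks of $L,s$ from the $i$-th factor. Let $\PP\to A$ be the bundle of lines in $\bigoplus L_i^{-1}$, with homogeneous coordinates $\xi_i\in L_i^{-1}$. For $\{i,j,k\}=\{1,2,3\}$, define
$$\Gamma_k=\{\xi_k=0,\ s_i\xi_i^2=s_j\xi_j^2\}\subset\PP.$$
Let $\beta\colon X\to\PP$ be obtained by blowing up $\Gamma_1$, and then the strict transforms of $\Gamma_2$ and $\Gamma_3$. Let $D$ be the sum of the exceptional divisors.

\textbf{Step 1. Local description of the blowups.}

Trivialize $L$ locally on each factor, and work in the chart $\xi_k=1$, which does not meet $\Gamma_k$. With $u=s_k-s_i\xi_i^2-s_j\xi_j^2$, we have
$$\Gamma_i=\{u=\xi_i=0\},\qquad\Gamma_j=\{u=\xi_j=0\}.$$
At a point of $\Gamma_i$, either $s_k\neq0$ and $\partial u/\partial\xi_j\neq0$, or $s_k=0$ and $u$ has nonzero derivative along the $k$-th factor. So $\Gamma_i$ is smooth of codimension two, and likewise $\Gamma_j$. Along $\Gamma_i\cap\Gamma_j$, the functions $u,\xi_i,\xi_j$ are part of a coordinate system.

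Say $i<j$. On the blowup of $\Gamma_i$, the strict transform of $\Gamma_j$ is $\{u'=\xi_j=0\}$ in the chart $u=\xi_iu'$, and it maps isomorphically onto $\Gamma_j$. The ideal $(u,\xi_i\xi_j)$ becomes $\xi_i\cdot(u',\xi_j)$ in this chart, and $(u)$ in the other one. Therefore $X$ is smooth, the three centres are isomorphic to $\Gamma_1,\Gamma_2,\Gamma_3$, and $(u,\xi_i\xi_j)$ pulls back to $\cO_X(-D)$.

\textbf{Step 2. The 1-forms.}

Let $H$ consist of the forms $\omega=\eta_1+\eta_2+\eta_3$, where $\eta_k$ is the pullback of $\eta\in H^0(B,\Omega_B^1)$ from the $k$-th factor. Let $\eta\neq0$. Then $\omega$ has no zeros on $\PP$. The centre $\Gamma_k$ is the product of the $k$-th factor $B$ with a variety over the other two factors, so $\omega|_{\Gamma_k}$ has no zeros either. A 1-form which has no zeros on a manifold and on a submanifold has none on the blowup along that submanifold. Hence $\omega$ has no zeros on $X$.

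\textbf{Step 3. The contraction.}

Locally over $A$, consider the four cubic forms
$$c_0=\xi_1\xi_2\xi_3,\qquad c_k=\xi_k(s_k\xi_k^2-s_i\xi_i^2-s_j\xi_j^2)\quad(k=1,2,3).$$
In the chart $\xi_k=1$ we have $c_0=\xi_i\xi_j$, $c_k=u$ and $c_i=-\xi_iu-2s_j\xi_i\xi_j^2$, and similarly for $c_j$. So these forms generate the ideal $(u,\xi_i\xi_j)$. By Step 1, the divisor $-K_X=-\beta^*K_\PP-D$ is base point free over $A$.

A general fibre of $X\to A$ is the blowup of $\PP^2$ at the six intersection points of the four lines
$$v_1\xi_1\pm v_2\xi_2\pm v_3\xi_3=0,\qquad v_i^2=s_i.$$
It has $K^2=3$, so $-K_X$ defines a crepant birational morphism $X\to X'$ over $A$. Each line contains three of the six points. Its strict transform is thus a $(-2)$-curve, and is contracted. The four lines over a general point of $A$ correspond to the four triples $(v_1,v_2,v_3)$ up to a common sign, that is, to the points of the fibre of $R\to A$. They therefore sweep out a contracted prime divisor $Z$, birational to $R\times\PP^1$.
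\end{proof}

\end{document}
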